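# Sharp growth rates for the eigenvector condition number of spectral differentiation and collocation Runge–Kutta matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine how ill-conditioned the diagonalization $D=V\Lambda V^{-1}$ of a first-order spectral differentiation matrix with $n$ nodes must be. The same matrix $V$ diagonalizes the associated collocation Runge–Kutta method. Exponential growth of $\mathrm{Cond}_2(V)$ was observed numerically by Trefethen and Trummer in 1987. We prove that $\mathrm{Cond}_2(V)\ge c\,n^{-7/2}\rho_C^n$ for every choice of nodes, where $\rho_C=2.4485\ldots$. This rate is optimal, because the Chebyshev points attain it. For the Gauss and Radau points the rate is $\rho_L=3.7640\ldots$, and we find the leading asymptotic term, including its constant. The Gauss and Radau analysis adapts the Christoffel–Darboux technique that Liu, Wang, Wu and Zhou developed for a second-order parallel-in-time algorithm.

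## 1 Introduction

A high-order implicit time integrator couples all of its stages. One way to solve for them in parallel is to diagonalize the small matrix responsible for the coupling, as proposed by Butcher [1] for Runge–Kutta methods and by Maday and Rønquist [7] for parallel-in-time (PinT) computation. Consider $y'+Ly=g$ on a time window mapped to $[-1,1]$, and choose nodes $-1<x_1<\dots<x_n\le1$. Let $\mathbb P_n$ denote the polynomials of degree at most $n$, and write $u(\mathbf x)=(u(x_1),\dots,u(x_n))^{\mathsf T}$. The *differentiation matrix* $D$ is defined by
$$D\,u(\mathbf x)=u'(\mathbf x)\qquad\text{for all }u\in\mathbb P_n\text{ with }u(-1)=0 .\tag{1.1}$$
It is invertible, and $\frac12D^{-1}$ is the Butcher matrix of the collocation method with abscissae $(1+x_j)/2$. Collocation leads to a system $(D\otimes I+I\otimes L)\mathbf y=\mathbf f$. If $D=V\Lambda V^{-1}$, then
$$\mathbf y=(V\otimes I)(\Lambda\otimes I+I\otimes L)^{-1}(V^{-1}\otimes I)\mathbf f,\tag{1.2}$$
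and the middle factor consists of $n$ independent shifted systems.

The price is that rounding errors in (1.2) can be amplified by $\mathrm{Cond}_2(V)$; see [3]. The three standard choices of nodes are the zeros of
$$\omega=P_n\ \ (\text{Gauss}),\qquad \omega=P_n-P_{n-1}\ \ (\text{Radau}),\qquad \omega=(-1)^n(1-x)U_{n-1}\ \ (\text{Chebyshev}).\tag{1.3}$$
Here $P_k$ is the Legendre polynomial and $U_k$ is the Chebyshev polynomial of the second kind. The first two choices give the Gauss and Radau IIA methods, and the third gives $x_j=-\cos(j\pi/n)$.

Trefethen and Trummer [15] found in 1987 that the eigenvalues of $D$ are extremely sensitive to rounding for both Chebyshev and Legendre points. They traced this to exponential functions that almost satisfy the boundary condition, an explanation later developed through pseudospectra [10, 14]. The eigenvalues themselves are well understood. For Gauss and Radau points they are scaled poles of Padé approximants to the exponential, whose limit curve is classical [9, 11]. Other nodes are treated in [2, 16]. The closest work to ours is by Kong, Shen, Wang and Xiang [5], who express Legendre eigenpairs through generalized Bessel polynomials. They list a rigorous proof of the exponential growth of $\mathrm{Cond}_2(V)$ among the open questions arising from [15]. To our knowledge, the growth rate has not been established for any of the families (1.3), and it was not known how much a better choice of nodes could gain.

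Our starting point is the work of Liu, Wang, Wu and Zhou [6] on a second-order boundary value method (see also [17]). Their matrix is tridiagonal and skew-symmetric except for one boundary row. They write its eigenvectors as orthogonal polynomials evaluated at the complex roots of a two-term characteristic equation. They then sum the Gram matrix by the Christoffel–Darboux formula, on the way to proving $\mathrm{Cond}_2(V)=\mathcal O(n^2)$. In the Legendre basis, $D^{-1}$ has the same structure for Gauss and Radau points. We show that the technique then gives every eigenvalue condition number, and every angle between eigenvectors, in closed form.

To state the results, define for $\operatorname{Re}\zeta>0$
$$S(\zeta)=\sqrt{1+\zeta^2},\qquad w(\zeta)=\frac{1+S(\zeta)}{\zeta},\qquad \eta(\zeta)=S(\zeta)-\log w(\zeta).$$
Then $\eta'=S/\zeta$, and $\eta$ increases from $-\infty$ to $\infty$ on $(0,\infty)$. Define $\zeta_L,\zeta_C>0$ and the two rates by
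$$\begin{aligned}\eta(\zeta_L)&=0,& \zeta_L&=0.66274\ldots,& \rho_L&=e^{2\zeta_L}=3.7640\ldots,\\ \eta(\zeta_C)&=-\zeta_C,& \zeta_C&=0.44774\ldots,& \rho_C&=e^{2\zeta_C}=2.4485\ldots.\end{aligned}\tag{1.4}$$
We prove three results.

- For **arbitrary nodes**, every eigenvector matrix satisfies $\mathrm{Cond}_2(V)\ge c\,n^{-7/2}\rho_C^n$. A similar bound holds for Runge–Kutta methods of stage order $n$ with nonnegative abscissae (Theorem 2.3).
- For **Gauss and Radau points**, the best condition number in the quadrature norm is asymptotic to $0.4032\ldots\,n^{-1/2}\rho_L^n$ and $0.1474\ldots\,n^{-1/2}\rho_L^n$, respectively (Theorem 3.3).
- For **Chebyshev points** and unit eigenvectors, $\mathrm{Cond}_2(V)=\mathcal O(n^8\rho_C^n)$ (Theorem 3.4). Hence $\rho_C$ is the best possible rate.

Section 2 treats general nodes, and Section 3 treats the families (1.3). Section 4 compares the asymptotics with small cases, and Section 5 concludes. The technical estimates are in Appendices A and B. Throughout, $c$ and $C$ denote positive absolute constants, and $\|\cdot\|_\infty$ is the maximum norm on $[-1,1]$.

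## 2 The condition number for arbitrary nodes

### 2.1 Eigenvalues and spectral projectors

Suppose that an $n\times n$ matrix has simple eigenvalues $\lambda_j$, with spectral projectors $\Pi_j$. Put $\kappa_j=\kappa(\lambda_j)=\|\Pi_j\|_2$. The following facts are standard (cf. [12]).

**Lemma 2.1.** *For all unit vectors $f$ and $g$,*
$$\sum_j|\langle\Pi_jf,g\rangle|\le\inf_V\mathrm{Cond}_2(V)\le\sum_j\kappa_j,\tag{2.1}$$
*where the infimum is over all eigenvector matrices. If $V$ has unit columns, then $\|V\|_2^2\le n$ and $\|V^{-1}\|_2^2\le\sum_j\kappa_j^2$.*

*Proof.* If $|\epsilon_j|=1$, then $\sum_j\epsilon_j\Pi_j=V\operatorname{diag}(\epsilon_j)V^{-1}$ has norm at most $\mathrm{Cond}_2(V)$. This gives the first inequality. The norms of the $j$-th column of $V$ and the $j$-th row of $V^{-1}$ have product $\kappa_j$. Take columns of length $\sqrt{\kappa_j}$, or of length $1$, and use the Frobenius norm to get the other claims. ∎

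For a polynomial $p$ and $z\ne0$, let
$$u_z[p]=\sum_{k\ge0}\frac{p^{(k)}}{z^{k+1}},\qquad \ell_z(p)=u_z[p](-1).$$
Thus $u_z[p]$ is the polynomial solution of $zu-u'=p$. Let $\omega$ be a polynomial of degree $n$ vanishing at the nodes. Write $u_z=u_z[\omega]$ and $\chi(z)=\ell_z(\omega)$. The function $\chi$ has $n$ zeros in $\mathbb C\setminus\{0\}$, counted with multiplicity.

**Lemma 2.2.** *The eigenvalues of $D$ are the zeros of $\chi$. At a simple zero $\lambda$, the spectral projector is*
$$\Pi\, f(\mathbf x)=-\frac{\ell_\lambda(f)}{\chi'(\lambda)}\,u_\lambda(\mathbf x),\qquad f\in\mathbb P_{n-1}.\tag{2.2}$$
*Every eigenvalue satisfies*
$$\|u_\lambda\|_\infty\le2\|\omega\|_\infty\max\{1,e^{2\operatorname{Re}\lambda}\},\qquad \|u_\lambda\|_\infty\le|u_\lambda(1)|+2\|\omega\|_\infty.\tag{2.3}$$
*For the families (1.3), we also have $|\lambda|\le2n^2$.*

*Proof.* If $\chi(\lambda)=0$, then $u_\lambda(\mathbf x)$ is an eigenvector by (1.1). If $\chi(z)\ne0$, the polynomial $v=u_z[f]-\ell_z(f)u_z/\chi(z)$ vanishes at $-1$ and satisfies $zv-v'=f$ at the nodes. Hence $(zI-D)^{-1}f(\mathbf x)=v(\mathbf x)$, and taking residues gives (2.2).

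The first bound in (2.3) follows by integrating $u_\lambda'=\lambda u_\lambda-\omega$ from $-1$. It implies the second when $\operatorname{Re}\lambda\le0$. Otherwise, integrate from $1$.

For (1.3) we have $|\omega(-1)|=\|\omega\|_\infty$, so Markov's inequality gives $|\omega^{(k)}(-1)|\le n^{2k}|\omega(-1)|$. The first term of $\chi(z)$ therefore dominates the rest when $|z|>2n^2$. ∎

### 2.2 A lower bound in terms of the stage order

The next proof uses the approximate eigenfunctions $e^{zx}$ of [15, 10]. We choose $z$ so that the boundary error and the polynomial approximation error have the same exponential size.

**Theorem 2.3.** *Let $A\in\mathbb C^{N\times N}$ and $0\ne\mathbf c\in[0,\infty)^N$ satisfy the stage order conditions*
$$A\mathbf c^{\,k-1}=\mathbf c^{\,k}/k,\qquad k=1,\dots,n,$$
*with componentwise powers. If $A=V\operatorname{diag}(\mu_j)V^{-1}$, then*
$$\mathrm{Cond}_2(V)\ge c\,N^{-3/2}n^{-2}\rho_C^n.$$
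*In particular, for any nodes, every diagonalization of $D$ has $\mathrm{Cond}_2(V)\ge c\,n^{-7/2}\rho_C^n$.*

*Proof.* We may assume that $n$ is large. Scale $A$ and $\mathbf c$ so that $\max_jc_j=2$, and put $x_j=c_j-1$. Then $Ap'(\mathbf x)=p(\mathbf x)$ whenever $p\in\mathbb P_n$ and $p(-1)=0$.

Let $z_0=n\zeta_C$. As $z$ ranges over $[z_0,z_0+1]$, the number $1/z$ covers an interval of length $d=1/(z_0(z_0+1))$. We can therefore choose $z$ with $|1/z-\mu_j|\ge d/(4N)$ for all $j$. For this $z$,
$$\|(I-zA)^{-1}\|_2\le4N(z_0+1)\,\mathrm{Cond}_2(V).\tag{2.4}$$

Let $g\in\mathbb P_{n-1}$ be the truncated Chebyshev series of $h(x)=e^{z(x-1)}$. On the Bernstein ellipse with parameter $w=w(\zeta_C)$ we have $\operatorname{Re}x\le(w+w^{-1})/2=S(\zeta_C)/\zeta_C$. Bernstein's estimate [13, Theorem 8.2] gives
$$\|g-h\|_\infty\le\frac{2w^{1-n}}{w-1}\,e^{z(S(\zeta_C)/\zeta_C-1)}\le Ce^{n(\eta(\zeta_C)-\zeta_C)}=C\rho_C^{-n}.$$
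Put $p(x)=z\int_{-1}^xg$. Since $z\int_{-1}^xh=h(x)-e^{-2z}$ and $e^{-2z}\le\rho_C^{-n}$, we obtain $\|g-p\|_\infty\le Cn\rho_C^{-n}$.

Now $(I-zA)g(\mathbf x)=(g-p)(\mathbf x)$ has norm at most $C\sqrt N\,n\rho_C^{-n}$. On the other hand, $\|g(\mathbf x)\|_2\ge g(1)\ge\frac12$. Comparison with (2.4) proves the bound. For the last claim, take $A=D^{-1}$ and $N=n$. ∎

## 3 Diagonalization of the differentiation matrix $D$

We first consider $\omega=P_n-\sigma P_{n-1}$ with $n\ge2$, where $\sigma=0$ (Gauss) or $\sigma=1$ (Radau). The quadrature weights $b_j$ are positive, and the rule is exact on $\mathbb P_{2n-2}$. Hence the matrix
$$Q=\Big(\sqrt{b_j(k+\tfrac12)}\,P_k(x_j)\Big)_{1\le j\le n,\ 0\le k<n}$$
is orthogonal. For these nodes we measure vectors and projectors in the *quadrature norm* $(\sum_j b_j|v_j|^2)^{1/2}$, which is the $L^2$ norm of the interpolant. Accordingly, we put
$$\mathrm{Cond}_b(V)=\mathrm{Cond}_2\big(\operatorname{diag}(\sqrt{b_j})\,V\big).$$
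The rows of $Q$ have unit length and $|P_k|\le1$, so $2/n^2\le b_j\le2$. Thus $\mathrm{Cond}_b(V)$ and $\mathrm{Cond}_2(V)$ differ by a factor of at most $n$.

Define $q_k(z)=z\,u_z[P_k](-1)$ and $r_k(z)=z\,u_z[P_k](1)$. Since $(P_{k+1}-P_{k-1})'=(2k+1)P_k$, both sequences satisfy
$$f_{k+1}-f_{k-1}=\frac{2k+1}{z}f_k\quad(k\ge0),\qquad q_0=r_0=r_{-1}=1,\quad q_{-1}=-1.\tag{3.1}$$
The $r_k$ are the Bessel polynomials in $1/z$. Induction gives
$$r_nq_{n-1}-r_{n-1}q_n=2(-1)^{n+1},\qquad |q_k|,\,|r_k|\le e^{k^2/|z|}.\tag{3.2}$$
In terms of modified Bessel functions,
$$r_k=\sqrt{\tfrac{2z}{\pi}}\,e^{z}K_{k+1/2}(z),\qquad q_k=\sqrt{\tfrac{2z}{\pi}}\,e^{-z}\big(K_{k+1/2}(z)+(-1)^k\pi I_{k+1/2}(z)\big),\tag{3.3}$$
because the right-hand sides satisfy (3.1) with the same initial values. The differentiation formulas [8, §10.29] then give
$$q_n'q_{n-1}-q_{n-1}'q_n=q_n^2-q_{n-1}^2-\frac{2n}{z}q_nq_{n-1}.\tag{3.4}$$

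The next theorem is essentially known. It combines the $W$-transformation [4, §IV.5] with the description of eigenpairs by Bessel polynomials (cf. [5]).

**Theorem 3.1.** *In the quadrature norm, $D^{-1}$ is unitarily equivalent to*
$$X=\begin{bmatrix}1&-\alpha_1&&\\ \alpha_1&0&\ddots&\\ &\ddots&\ddots&-\alpha_{n-1}\\ &&\alpha_{n-1}&\frac{\sigma}{2n-1}\end{bmatrix},\qquad\alpha_k=\frac1{\sqrt{4k^2-1}},$$
*whose interior diagonal entries are zero. The eigenvalues of $D$ are the roots of*
$$q_n(\lambda)-\sigma q_{n-1}(\lambda)=0.\tag{3.5}$$
*Let $\mathbf y(\lambda)=\big(\sqrt{k+1/2}\;q_k(\lambda)\big)_{k=0}^{n-1}$ and $J=\operatorname{diag}((-1)^k)$. Then $\mathbf y(\lambda)^{\mathsf T}$ and $J\mathbf y(\lambda)$ are left and right eigenvectors of $X$ for the eigenvalue $1/\lambda$.*

*Proof.* The matrix $D^{-1}$ integrates from $-1$ and then interpolates. Integration maps $P_k$ to $(P_{k+1}-P_{k-1})/(2k+1)$, with the convention $P_{-1}=-1$. Interpolation replaces $P_n$ by $\sigma P_{n-1}$. In the orthonormal Legendre basis this is $X$. Equation (3.5) is $\lambda\chi(\lambda)=0$. By (3.1) and (3.5), $\mathbf y^{\mathsf T}X=\mathbf y^{\mathsf T}/\lambda$. Finally, $X^{\mathsf T}=JXJ$. ∎

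Following [6], we now sum the Gram matrix of the eigenvectors by a Christoffel–Darboux identity. A second, confluent identity gives the pairing of left and right eigenvectors.

**Theorem 3.2.** *All roots of (3.5) are simple and satisfy $\operatorname{Re}\lambda\ge\frac14$. For any two roots $\lambda$ and $\mu$,*
$$\mathbf y(\mu)^*\mathbf y(\lambda)=\frac{\lambda\bar\mu}{\lambda+\bar\mu}\Big(1+\sigma\,q_{n-1}(\lambda)\overline{q_{n-1}(\mu)}\Big).\tag{3.6}$$
*Put $R(\lambda)=r_n(\lambda)-\sigma r_{n-1}(\lambda)=\lambda u_\lambda(1)$. Then $|q_{n-1}(\lambda)R(\lambda)|=2$, and*
$$\kappa(\lambda)=\frac{4\sigma+|R(\lambda)|^2}{4\operatorname{Re}\lambda}\,\Big|\frac{\lambda}{2n}\Big|^{\sigma}.\tag{3.7}$$

*Proof.* The identity $|q_{n-1}R|=2$ follows from (3.2) and (3.5). At a root, (3.4) becomes
$$q_{n-1}(q_n'-\sigma q_{n-1}')=q_n'q_{n-1}-q_{n-1}'q_n=-(2n/\lambda)^\sigma q_{n-1}^2\neq0.\tag{3.8}$$
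Hence the root is simple.

For the real part we use a classical coercivity argument (cf. [4, §IV.14]). Put $v=u_\lambda/(1+x)\in\mathbb P_{n-1}$. Exactness of the quadrature gives
$$\operatorname{Re}\lambda\sum_jb_j(1+x_j)|v(x_j)|^2=\operatorname{Re}\int_{-1}^1u_\lambda'\bar v\,dx=\frac12\int_{-1}^1|v|^2dx+|v(1)|^2.$$
The sum on the left is positive and at most $2\int_{-1}^1|v|^2dx$. Therefore $\operatorname{Re}\lambda\ge\frac14$.

By (3.1), the following two sums telescope for all nonzero $\lambda$ and $\mu$:
$$\Big(\frac1\lambda+\frac1{\bar\mu}\Big)\sum_{k<n}(2k+1)q_k(\lambda)\overline{q_k(\mu)}=2+q_n(\lambda)\overline{q_{n-1}(\mu)}+q_{n-1}(\lambda)\overline{q_n(\mu)},$$
$$\Big(\frac1\lambda-\frac1\mu\Big)\sum_{k<n}(-1)^k(2k+1)q_k(\lambda)q_k(\mu)=(-1)^{n-1}\big(q_n(\lambda)q_{n-1}(\mu)-q_{n-1}(\lambda)q_n(\mu)\big).$$
The first identity and (3.5) give (3.6). In the second, let $\mu\to\lambda$ and use (3.8) to get
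$$|\mathbf y^{\mathsf T}J\mathbf y|=\tfrac12|\lambda|^2\,|2n/\lambda|^\sigma\,|q_{n-1}|^2.$$
The spectral projector of $X$ is $J\mathbf y\mathbf y^{\mathsf T}/(\mathbf y^{\mathsf T}J\mathbf y)$. Its norm is $\|\mathbf y\|_2^2/|\mathbf y^{\mathsf T}J\mathbf y|$, which equals (3.7). ∎

**Theorem 3.3.** *For Gauss ($\sigma=0$) and Radau ($\sigma=1$) points, as $n\to\infty$,*
$$\inf_V\mathrm{Cond}_b(V)\sim\sum_j\kappa_j\sim C_\sigma\,n^{-1/2}\rho_L^n.\tag{3.9}$$
*With $S_L=S(\zeta_L)$ and $w_L=w(\zeta_L)$, the constant is*
$$C_\sigma=\frac{S_L\,e^{\zeta_L}}{4\sqrt{\pi\zeta_L}}\left(\frac{1-\sigma/w_L}{1+\sigma w_L}\right)^{\zeta_L/S_L},\qquad C_0=0.4032\ldots,\quad C_1=0.1474\ldots.$$
*If the columns of $V$ have unit quadrature norm, then $c\,n^{-1/4}\rho_L^n\le\mathrm{Cond}_b(V)\le C\,n^{-1/4}\rho_L^n$.*

*Proof.* By (3.7), the sum is dominated by the eigenvalues near $n\zeta_L$. By (3.6), their eigenvectors are almost parallel, so the two bounds in (2.1) agree asymptotically. The details are in Appendix A. ∎

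For Chebyshev points, the characteristic equation contains an additional, slowly varying term that comes from the endpoint $-1$. This term moves the most sensitive eigenvalues and lowers the rate.

**Theorem 3.4.** *For Chebyshev points and all sufficiently large $n$, the eigenvalues of $D$ are simple. The eigenvector matrix with unit Euclidean columns satisfies*
$$c\,n^{-7/2}\rho_C^n\le\mathrm{Cond}_2(V)\le C\,n^8\rho_C^n.$$
*Consequently, $\big(\inf\mathrm{Cond}_2(V)\big)^{1/n}\to\rho_C$, where the infimum is over all sets of $n$ nodes and all diagonalizations of $D$.*

*Proof.* The lower bound is Theorem 2.3. The simplicity and the upper bound are proved in Appendix B. ∎

**Remark 3.5.** For linear problems with constant coefficients, continuous Galerkin time stepping of degree $n$ has the temporal matrix $X$ with $\sigma=0$. Discontinuous Galerkin time stepping of degree $n-1$ has the matrix $X$ with $\sigma=1$. Theorem 3.3 therefore applies to both in the $L^2$ norm.

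## 4 Numerical results

Table 4.1 compares $\sum_j\kappa_j$ with its leading term in (3.9). The sums were evaluated by hand from (3.7), using the known Padé poles. They serve as a check on the constants and are not used in any proof.

**Table 4.1.** The sum of the eigenvalue condition numbers and its leading term.

| $n$ | Gauss: $\sum_j\kappa_j$ | $C_0n^{-1/2}\rho_L^n$ | Radau: $\sum_j\kappa_j$ | $C_1n^{-1/2}\rho_L^n$ |
|---|---|---|---|---|
| 2 | 4.00 | 4.04 | 2.45 | 1.48 |
| 3 | 13.3 | 12.4 | 6.44 | 4.54 |
| 4 | 43.7 | 40.5 | 18.8 | 14.8 |
| 5 | 146 | 136 | 59.3 | 49.8 |

For both families, the leading term reaches $2^{52}$, the reciprocal of double precision, at about $n=30$. Asymptotically, each additional Gauss or Radau node multiplies the condition number by about $10^{0.576}$. For Chebyshev nodes the rate is about $10^{0.389}$ per node, and no choice of nodes has a smaller rate.

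## 5 Conclusions

We have proved that the exponential ill-conditioning observed by Trefethen and Trummer occurs for every set of nodes. The smallest possible rate is $2.4485\ldots$, and the Chebyshev points attain it. The Gauss and Radau IIA methods have the larger rate $3.7640\ldots$, and for them the Christoffel–Darboux approach also gives the power of $n$ and the constant. We have not determined the exact power of $n$ in Theorems 2.3 and 3.4, or the rates for other Jacobi nodes.

## Appendix A: the condition number for Gauss and Radau points

We use Debye's asymptotic formulas [8, §10.41(ii)–(iii)]. As $\nu\to\infty$, with relative error $\mathcal O(1/\nu)$ uniformly on compact subsets of $\operatorname{Re}\zeta>0$,
$$I_\nu(\nu\zeta)\sim\frac{e^{\nu\eta}}{\sqrt{2\pi\nu S}},\qquad K_\nu(\nu\zeta)\sim\sqrt{\frac{\pi}{2\nu S}}\,e^{-\nu\eta},\qquad \frac{I_{\nu\mp1}(\nu\zeta)}{I_\nu(\nu\zeta)}\sim\frac{K_{\nu\pm1}(\nu\zeta)}{K_\nu(\nu\zeta)}\sim w^{\pm1}.\tag{A.1}$$
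The ratios follow from the expansions of $I_\nu'$ and $K_\nu'$ and the recurrence relations. In this half-plane, $\operatorname{Re}w>0$, $|w|>1$ and $w-1/w=2/\zeta$.

In this appendix, $\nu=n+\frac12$ and $Z=\{\zeta:\ |\zeta|\le2,\ \operatorname{Re}\zeta\ge\frac14\}$. The first lemma estimates the individual condition numbers.

**Lemma A.1.** *Let $\lambda=\nu\zeta$ be an eigenvalue. If $\zeta\notin Z$, then $\kappa(\lambda)\le n^Ce^n$. If $\zeta\in Z$, then $|q_{n-1}(\lambda)|\le Ce^{-n/4}$ and*
$$\kappa(\lambda)=\frac{|\zeta|\,e^{2\operatorname{Re}\lambda}}{4|S(\zeta)|\operatorname{Re}\lambda}\big(1+\mathcal O(1/n)\big).\tag{A.2}$$

*Proof.* If $|\zeta|>2$, then $|R|\le2e^{n/2}$ by (3.2). If $\operatorname{Re}\zeta<\frac14$, then $|R|\le8n^2e^{\nu/2}$ by Lemma 2.2. In both cases (3.7) gives the claim, because $\operatorname{Re}\lambda\ge\frac14$ and $|\lambda|\le2n^2$.

Now let $\zeta\in Z$. By (3.3), the characteristic equation is
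$$\Theta(\zeta):=\pi\,\frac{I_\nu(\nu\zeta)+\sigma I_{\nu-1}(\nu\zeta)}{K_\nu(\nu\zeta)-\sigma K_{\nu-1}(\nu\zeta)}=(-1)^{n+1}.\tag{A.3}$$
We have $(1+\sigma w)(1-\sigma/w)=(2/\zeta)^\sigma$. Hence (3.3), (A.3) and (A.1) give
$$|R|^2=2|\lambda|e^{2\operatorname{Re}\lambda}\,|I_\nu+\sigma I_{\nu-1}|\,|K_\nu-\sigma K_{\nu-1}|=\Big|\frac\zeta S\Big|\Big|\frac2\zeta\Big|^\sigma e^{2\operatorname{Re}\lambda}\big(1+\mathcal O(1/n)\big).$$
Both remaining claims now follow from Theorem 3.2. ∎

The next lemma locates the eigenvalues that dominate. Put $m=(1+\sigma w)/(1-\sigma/w)$.

**Lemma A.2.** *For every sufficiently small fixed $\tau_0>0$ there is $\delta>0$ such that the following holds for large $n$. There are distinct eigenvalues $\lambda_\tau=\nu\zeta_\tau$, indexed by $\tau\in\frac\pi\nu(\mathbb Z+\frac{n+1}2)$ with $|\tau|\le\tau_0$, such that $\zeta_\tau=\zeta_L+\mathcal O(|\tau|+1/n)$ and*
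$$2\operatorname{Re}\lambda_\tau=2\nu\zeta_L-\frac{\zeta_L}{S_L}\log m(\zeta_L)-\frac{\nu\zeta_L}{S_L^4}\tau^2\big(1+\mathcal O(\tau^2+1/n)\big)+\mathcal O(1/n).\tag{A.4}$$
*Every other eigenvalue in $\nu Z$ has real part at most $\nu(\zeta_L-\delta)$.*

*Proof.* By (A.1), on a neighbourhood of $Z$,
$$\eta_n:=\frac{\log\Theta}{2\nu}=\eta+\frac{\log m}{2\nu}+\mathcal O(n^{-2}),$$
where the logarithms are real on the real axis. Equation (A.3) says that $\eta_n(\zeta)=\mathrm i\tau$ with $\tau$ in the stated lattice.

Since $\eta'(\zeta_L)\ne0$, the function $\eta_n$ is univalent in a fixed disc about $\zeta_L$. Its inverse $G_n$ is defined in a fixed disc about $0$ and has real Taylor coefficients. From $1/\eta'=\zeta/S$ and $(\zeta/S)'=S^{-3}$ we get
$$G_n(0)=\zeta_L-\frac{\zeta_L\log m(\zeta_L)}{2\nu S_L}+\mathcal O(n^{-2}),\qquad G_n''(0)=\frac{\zeta_L}{S_L^4}+\mathcal O(1/n).$$
Taking $\zeta_\tau=G_n(\mathrm i\tau)$ gives (A.4).

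The other roots in $Z$ stay outside a fixed neighbourhood of $\zeta_L$ and satisfy $\operatorname{Re}\eta=\mathcal O(1/n)$. For $\zeta=x+\mathrm iy$ with $x,y>0$,
$$\partial_y\operatorname{Re}\eta=-\operatorname{Im}\sqrt{1+\zeta^{-2}}>0.$$
So $\operatorname{Re}\eta(\zeta)=0$ and $\zeta\ne\zeta_L$ imply $\operatorname{Re}\zeta<\zeta_L$. Compactness gives $\delta$. ∎

*Proof of Theorem 3.3.* Since $e<\rho_L$, the two lemmas show that eigenvalues other than the $\lambda_\tau$ contribute an exponentially small fraction of $\sum_j\kappa_j$. For small $\tau_0$, (A.4) shows that those with $|\tau|>n^{-1/3}$ are negligible too. For the rest, (A.2) and (A.4) give
$$\kappa(\lambda_\tau)\sim\frac{e^{2\nu\zeta_L}\,m(\zeta_L)^{-\zeta_L/S_L}}{4\nu S_L}\;e^{-\nu\zeta_L\tau^2/S_L^4}$$
uniformly. The lattice has spacing $\pi/\nu$, so the sum of the Gaussian factors is asymptotic to $S_L^2\sqrt{\nu/(\pi\zeta_L)}$. This proves $\sum_j\kappa_j\sim C_\sigma n^{-1/2}\rho_L^n$. In the same way, $\sum_j\kappa_j^2$ has exact order $n^{-3/2}\rho_L^{2n}$.

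Let $\mu$ be an eigenvalue $\lambda_\tau$ with the smallest $|\tau|$. By (3.6) and Lemma A.1,
$$\gamma_\tau:=\frac{|\mathbf y(\mu)^*\mathbf y(\lambda_\tau)|}{\|\mathbf y(\mu)\|_2\|\mathbf y(\lambda_\tau)\|_2}=\frac{2\sqrt{\operatorname{Re}\lambda_\tau\operatorname{Re}\mu}}{|\lambda_\tau+\bar\mu|}\big(1+\mathcal O(e^{-n/2})\big)=1+\mathcal O(|\tau|+1/n).$$
Apply Lemma 2.1 to $X$ with $f=\overline{\mathbf y(\mu)}/\|\mathbf y(\mu)\|_2$ and $g=J\mathbf y(\mu)/\|\mathbf y(\mu)\|_2$. The projector for $\lambda_\tau$ contributes exactly $\gamma_\tau^2\kappa(\lambda_\tau)$ to the left side of (2.1). That side is therefore $(1-o(1))\sum_j\kappa_j$, which proves (3.9).

Finally, let $V$ be the eigenvector matrix of $X$ with unit columns. For small $\tau_0$, at least $cn$ indices have $\gamma_\tau\ge\frac12$. Hence
$$\|V^*g\|_2^2\ge\sum_\tau\gamma_\tau^2\ge cn,\qquad \|V^{-1}f\|_2^2\ge\sum_\tau\gamma_\tau^2\kappa(\lambda_\tau)^2\sim\sum_j\kappa_j^2.$$
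Together with Lemma 2.1, this shows that the condition number has exact order $n^{1/2}\cdot n^{-3/4}\rho_L^n$. ∎

## Appendix B: the condition number for Chebyshev points

Here $n$ is large, $\omega=(-1)^n(1-x)U_{n-1}$, and projectors are measured in the Euclidean norm. Since $D$ is real, it is enough to consider eigenvalues with $\operatorname{Im}\lambda\ge0$.

We use the following facts from [8, §§10.32, 10.34, 10.42]. For $a\ge0$, the function $K_a$ has no zeros in $\operatorname{Re}z\ge0$, and $I_a$ has none in $\operatorname{Re}z>0$. For $\operatorname{Re}z>0$,
$$K_a(z)=\int_0^\infty e^{-z\cosh t}\cosh(at)\,dt.$$
In particular, $|K_a(z)|\le K_a(\operatorname{Re}z)$, and $e^xK_a(x)$ decreases on $(0,\infty)$. For integers $k\ge1$ and $0\le\arg z\le\pi$,
$$H_k(z):=e^{-z}K_k(ze^{-\mathrm i\pi})=e^{-z}\big((-1)^kK_k(z)+\mathrm i\pi I_k(z)\big).\tag{B.1}$$
We also use Nicholson's formula [8, (10.9.30)], in the form
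$$K_a(z)K_a(ze^{-\mathrm i\pi})=2\int_0^\infty K_0(-2\mathrm iz\sinh t)\cosh(2at)\,dt,\qquad\operatorname{Im}z>0.\tag{B.2}$$

**Lemma B.1.**

*(i) If $0\le a\le b$, $\operatorname{Re}z\ge0$ and $z\neq0$, then $|K_a(z)|\le|K_b(z)|$ and $|K_n'(z)|\le(1+n/|z|)|K_n(z)|$.*

*(ii) If $k\ge0$ is an integer and $\operatorname{Re}z>0$, then $|e^{-z}I_k(z)|\le1$. If also $|k-n|\le1$ and $|z|\le6n$, then $|e^{-z}I_k(z)|\le e^{-c\operatorname{Re}z}$.*

*(iii) If $0<\operatorname{Re}z\le\log^2n$ and $n/5\le\operatorname{Im}z\le6n$, then $|H_n'(z)|\le C|H_n(z)|$.*

*Proof.* (i) The quotient $K_a/K_b$ is analytic and bounded in the right half-plane. By (B.2) its modulus is at most $1$ on the imaginary axis, so the maximum principle applies. For the derivative, use $K_n'=-K_{n-1}-(n/z)K_n$.

(ii) The first bound follows from $I_k(z)=\frac1\pi\int_0^\pi e^{z\cos\theta}\cos(k\theta)\,d\theta$. Thus $h=-\log|e^{-z}I_k|$ is a positive harmonic function. Since $\eta(1)<1$, (A.1) gives $h(n)\ge cn$. Harnack's inequality then gives $h(z)\ge h(n)\,n\operatorname{Re}z/|z+n|^2\ge c\operatorname{Re}z$.

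(iii) Write $z=x+\mathrm iy$ and $M(\xi)=\int_0^\infty K_0(2\xi\sinh t)\cosh(2nt)\,dt$. We first show that $|M(y-\mathrm ix)|\ge\frac12M(y)$. Put
$$\beta(\xi)=e^\xi K_0(\xi)=\int_0^\infty e^{-v}v^{-1/2}(v+2\xi)^{-1/2}dv.$$
This formula shows that $\beta(2(y-\mathrm ix)\sinh t)=\beta(2y\sinh t)(1+\mathcal O(x/y))$ uniformly in $t$. Hence, up to $o(1)$, the ratio $M(y-\mathrm ix)/M(y)$ is the mean of $e^{2\mathrm ix\sinh t}$ with respect to the positive weight
$$\beta(2y\sinh t)\,(1+e^{-4nt})\,e^{\Psi(t)},\qquad\Psi(t)=2nt-2y\sinh t.$$
The maximum of $\Psi$ on $[0,\infty)$ is at a point $t_*\le\operatorname{arccosh}5$. Since $\Psi''(t)\le-2yt$,
$$\Psi(t)\le\Psi(t_*)-\tfrac y3|t-t_*|^3.$$
Also, $c(1+v)^{-1/2}\le\beta(v)\le Cv^{-1/2}$ for $v>0$. So the set $|t-t_*|>n^{-1/4}$ has weight at most $Ce^{\Psi(t_*)-n^{1/4}/15}$, while $[t_*,t_*+1/n]$ has weight at least $cn^{-3/2}e^{\Psi(t_*)}$. As $xn^{-1/4}\to0$, the mean equals $e^{2\mathrm ix\sinh t_*}+o(1)$. This proves the lower bound on $|M(y-\mathrm ix)|$.

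Next, $|K_1(\xi)|\le K_1(\operatorname{Re}\xi)$ gives $|M'(y-\mathrm ix)|\le|M'(y)|$. Since $2M(y)=|K_n(\mathrm iy)|^2$, part (i) gives $|M'(y)|\le12M(y)$. The logarithmic derivative of $e^zH_n(z)K_n(z)=2M(-\mathrm iz)$ is therefore bounded. So is that of $K_n$, by (i), and (iii) follows. ∎

Put $\phi_k(z)=(-1)^k\ell_z(U_{k-1})$ and $\phi=\phi_n$. Since $\ell_z((1+x)p)=-\frac{d}{dz}\ell_z(p)$, we have $\chi=2\phi+\phi'$. The next lemma separates the endpoint term from the Bessel term.

**Lemma B.2.** *The function $\phi$ satisfies*
$$z^2(\phi''+2\phi')+z(\phi'+\phi)-n^2\phi=n.\tag{B.3}$$
*Hence every eigenvalue satisfies*
$$\lambda^2\chi'(\lambda)=n+(n^2+\lambda)\phi(\lambda).\tag{B.4}$$
*For $\operatorname{Im}z\ge0$ and $z\ne0$, we have $\phi_k=H_k-E_k$, where*
$$|E_k(z)|\le C\quad(k\ge1),\qquad|E_n'(z)|\le Cn^{-3},\qquad|E_n(z)-1/n|\le C|z|n^{-3}.\tag{B.5}$$

*Proof.* For $\operatorname{Re}z<0$ we have $\ell_z(p)=-\int_0^\infty e^{z\xi}p(-1-\xi)\,d\xi$. Substituting $\xi=\cosh t-1$ gives
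$$\phi_k(z)=\int_0^\infty e^{z(\cosh t-1)}\sinh(kt)\,dt.$$
Now $(z^2\partial_z^2+z\partial_z-z^2)e^{z\cosh t}=\partial_t^2e^{z\cosh t}$. Two integrations by parts give (B.3), which extends to all $z\ne0$ because $\phi$ is rational. Setting $\phi'=-2\phi$ gives (B.4).

Writing $\sinh kt=\cosh kt-e^{-kt}$, we get $\phi_k=H_k-E_k$ with
$$E_k(z)=\int_0^\infty e^{z\xi}\,W(\xi)^{-k}\frac{d\xi}{\sqrt{\xi(\xi+2)}},\qquad W(\xi)=1+\xi+\sqrt{\xi(\xi+2)}.$$
For $z$ in the second quadrant, rotate the path to $\xi=\mathrm iv$ with $v>0$. The new integral continues $E_k$ to $\operatorname{Im}z\ge0$, where $|e^{z\xi}|\le1$. On this path, $|W|+|W|^{-1}=|\xi|+|\xi+2|\ge2+v$, so $|W|\ge1+\sqrt v$. Also, $|\xi(\xi+2)|\ge\max\{2v,v^2\}$. This gives $|E_k|\le C$ and
$$|E_n'(z)|\le\int_0^\infty\sqrt v\,(1+\sqrt v)^{-n}dv\le Cn^{-3}.$$
Finally, $E_n(0)=1/n$. ∎

We now bound $\chi'(\lambda)$ from below, first for the large eigenvalues.

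**Lemma B.3.** *If $\lambda$ is an eigenvalue with $|\lambda|\ge6n$, then $|\lambda^2\chi'(\lambda)|\ge2n/3$.*

*Proof.* Consider the half-line $z(t)=\lambda+te^{-\mathrm i\pi/4}$, $t\le0$. Since $\operatorname{Im}\lambda\ge0$, we have $|z|\ge|\lambda|/\sqrt2>4n$ on it. Put $\psi=\phi'$ and $G=|\phi|+n/(n^2+|z|)$. By (B.3),
$$\psi'=-\Big(2+\frac1z\Big)\psi+\frac{n+(n^2-z)\phi}{z^2}.$$
The last term has modulus at most $(n^2+|z|)G/|z|^2\le G/10$. In the sense of one-sided derivatives, therefore,
$$\frac{d|\psi|}{dt}\le-1.4|\psi|+\frac G{10},\qquad\frac{dG}{dt}\ge-|\psi|-\frac G{n^2}.$$
As $t\to-\infty$ we have $\psi=\mathcal O(|z|^{-2})$, so $|\psi|<G/2$ there. At a first point where $|\psi|=G/2$, the left derivative of $|\psi|-G/2$ would be at most $(-0.7+0.1+0.25+n^{-2})G<0$, which is impossible. Thus $|\psi|<G/2$ at $\lambda$.

At $\lambda$ we also have $|\psi|=2|\phi|$. Hence $(n^2+|\lambda|)|\phi(\lambda)|<n/3$, and (B.4) gives the claim. ∎

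**Lemma B.4.** *If $\lambda$ is an eigenvalue with $|\lambda|\le6n$ and $\operatorname{Im}\lambda\ge0$, then $\chi'(\lambda)\ne0$ and*
$$\max_{1\le k\le n}|\phi_k(\lambda)|\le Cn^{3/2}|\chi'(\lambda)|,\qquad e^{2\operatorname{Re}\lambda}\le Cn^{1/2}\rho_C^n.$$

*Proof.* Functions are evaluated at $\lambda$ unless stated otherwise, and $x=\operatorname{Re}\lambda$. By Lemma B.2,
$$H_n'+2H_n=\frac2n+\mathcal O(n^{-2}),\qquad\lambda^2\chi'=(n^2+\lambda)H_n+\mathcal O(1).\tag{B.6}$$
We claim that $|H_n|\ge n^{-3/2}$. There are three cases.

*Case 1: $x\le0$.* Lemma B.1(i) gives $|H_n|\ge|e^{-\lambda}K_{1/2}(-\lambda)|=\sqrt{\pi/(2|\lambda|)}$, which is enough.

*Case 2: $x>0$ and $|\lambda|\le n/4$.* The recurrence $K_{k+1}=K_{k-1}+(2k/\lambda)K_k$ and Lemma B.1(i) give $|K_{k+1}|\ge3|K_k|$ for $k\ge n/2$. Hence
$$|e^{-\lambda}K_n|\ge3^{(n-1)/2}|e^{-\lambda}K_{1/2}|\ge c\,n^{-1/2}(3/e)^{n/2}.$$
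The claim follows from (B.1) and Lemma B.1(ii).

*Case 3: $x>0$ and $|\lambda|>n/4$.* Suppose that $|H_n|<n^{-3/2}$. Then $|H_n'|\ge1/n$ by (B.6). We have $|K_n'|\le5|K_n|$ and $I_n'=(I_{n-1}+I_{n+1})/2$. So (B.1) and Lemma B.1(ii) give
$$|H_n'|\le6|H_n|+6\pi e^{-cx}.$$
Thus $x=\mathcal O(\log n)$ and $\operatorname{Im}\lambda\ge n/5$. Lemma B.1(iii) now gives $|H_n'|\le Cn^{-3/2}$, a contradiction.

By the claim and (B.6), $|\chi'|\ge c|H_n|>0$. Lemma B.1(i)–(ii) and (B.1) give $|H_k|\le|H_n|+2\pi$ for $k\le n$, whatever the sign of $x$. Therefore $|\phi_k|\le|H_n|+C\le Cn^{3/2}|\chi'|$.

For the last bound we may assume $x\ge n\zeta_C$. From (B.6), (B.1) and $K_n'=-(K_{n-1}+K_{n+1})/2$,
$$\frac1n\le|H_n'+2H_n|\le2e^{-x}K_{n+1}(x)+2\pi e^{-cx}.$$
The last term is exponentially small. By monotonicity, (A.1) and (1.4),
$$e^{2x}\le Cn\,e^xK_{n+1}(x)\le Cn\,e^{n\zeta_C}K_{n+1}(n\zeta_C)\le Cn^{1/2}\rho_C^n.\qquad∎$$

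*Proof of Theorem 3.4.* By Lemmas B.3 and B.4, all zeros of $\chi$ are simple. Let $L_j=\omega/(\omega'(x_j)(x-x_j))$ be the Lagrange polynomials. We have $\|\omega\|_\infty=2n$ and $|\omega'(x_j)|\ge n/2$, so Markov's inequality gives $\|L_j\|_\infty\le4n^2$. By (2.2),
$$\kappa(\lambda)\le n\,\|u_\lambda\|_\infty\,\frac{\max_j|\ell_\lambda(L_j)|}{|\chi'(\lambda)|}.\tag{B.7}$$

Suppose first that $|\lambda|\ge6n$. Expand $L_j$ and $\omega$ in Legendre polynomials. By (3.2), both $|\ell_\lambda(L_j)|$ and $|u_\lambda(1)|$ are at most $n^Ce^{n/6}$. The second bound in (2.3), Lemma B.3 and $|\lambda|\le2n^2$ then give $\kappa(\lambda)\le n^Ce^{n/3}=o(\rho_C^n)$.

Suppose next that $|\lambda|\le6n$. By orthogonality, the coefficients of $L_j$ in the basis $U_0,\dots,U_{n-1}$ are at most $\|L_j\|_\infty$ in modulus. Hence $|\ell_\lambda(L_j)|\le4n^3\max_k|\phi_k(\lambda)|$. Inserting the first bound in (2.3) and Lemma B.4 into (B.7) gives $\kappa(\lambda)\le Cn^7\rho_C^n$.

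By Lemma 2.1, $\mathrm{Cond}_2(V)\le n\max_j\kappa_j\le Cn^8\rho_C^n$. ∎
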